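\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\textit{LP}}
\newcommand{\LPO}{\textit{LPO}}

\begin{document}

\title{Improved Approximation Algorithms for Capacitated $k$-Supplier\\
and Capacitated $k$-Center with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the capacitated $k$-supplier problem, clients and facilities lie in a metric
space, and each facility has a limit on the number of clients it may serve. One
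must open at most $k$ facilities and assign the clients to them, so that the
longest assignment is as short as possible. For arbitrary hard capacities, the
best known approximation factor is $11$.
In this paper, we present a new way of rounding the standard linear relaxation,
in which facilities of large capacity act as backups for smaller ones, and then
remain in the instance with a reduced capacity.
We obtain a $9$-approximation, and show that the integrality gap of the
relaxation, after the usual decomposition into connected components, is
exactly~$9$. We also obtain a $17$-approximation for the capacitated $k$-center
and $k$-supplier with outliers, for which the best known factor was $25$. Both
algorithms extend to the case in which open facilities must serve a given minimum
number of clients.
\end{abstract}

\section{Introduction}

In the \emph{$k$-supplier} problem, we are given a set $\Cl$ of clients and a set
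$\F$ of facilities in a space with metric~$c$, together with a positive
integer~$k$. We look for a set $S \subseteq \F$ with $|S| \le k$ that minimizes
\[
\max_{v \in \Cl} \min_{u \in S} c(u,v).
\]
The elements of $S$ are said to be \emph{open}. The \emph{$k$-center} is the
special case in which every point hosts one client and one facility. The two
problems have approximations with factors $3$ and $2$, respectively, and neither
factor can be improved unless $\mathrm{P}=\mathrm{NP}$~\cite{Gonzalez85,HochbaumS86}.

When facilities model servers or warehouses, each one can handle only a limited
demand. In the \emph{capacitated} versions, a solution also assigns clients to
open facilities, and a facility $u$ receives at most $L_u$ clients. Capacities
are \emph{hard} if a facility can be opened only once, and \emph{soft} if copies
are allowed. The soft case reduces to the hard one by replicating facilities. For
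the $k$-center with equal capacities, Bar-Ilan et al.~\cite{BarilanKP93} obtained
factor $10$, which Khuller and Sussmann~\cite{KhullerS00} lowered to $6$.

Arbitrary capacities were first handled by Cygan et al.~\cite{CyganHK12}. They
observed that the standard linear programming (LP) relaxation of the capacitated
$k$-center has a constant integrality gap once it is applied separately to each
connected component of the threshold graph. They also showed that this gap is at
least~$7$. An et al.~\cite{AnBCGMS15} then reduced the rounding to a problem on
trees, and obtained factor $9$ for the capacitated $k$-center and factor $11$ for
the capacitated $k$-supplier. Their rounding of trees is optimal, and they raised
the question of improving the other steps of the method. To our knowledge, the
factor $11$ has not been improved, and the integrality gap for the $k$-supplier
has not been determined.

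Another common variant allows some clients, called \emph{outliers}, to remain
unserved. It was introduced by Charikar et al.~\cite{CharikarKMN01}. Cygan and
Kociumaka~\cite{CyganK14} combined outliers with capacities, and gave a
$25$-approximation for both the $k$-center and the $k$-supplier. For equal hard
capacities, their factor is $23$. Ding et al.~\cite{DingHHL17} studied
\emph{two-sided bounds}, where, in addition, every open facility must serve a
common minimum number of clients. For the $k$-supplier, they obtained factors $13$
without outliers and $25$ with outliers.

Fernandes, de Paula, and Pedrosa~\cite{FernandesPP16} considered capacitated
problems in which open facilities may fail. Their strategy is to set aside, in
each cluster, facilities of largest capacity as \emph{backups}, and to solve a
residual instance. A backup can take over the clients of any nearby facility of
smaller capacity. They do not address the approximability of the problems
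without failures, for which they rely on the algorithms of An et al.

\subsection{Contributions and techniques}

Our main subject is the \emph{capacitated $k$-supplier} with hard capacities. An
instance consists of $\Cl$, $\F$, $c$, $k$, and a non-negative integer $L_u$ for
each $u$ in $\F$. A solution is a set $S \subseteq \F$ with $|S| \le k$ and an
assignment $\phi : \Cl \to S$ with $|\phi^{-1}(u)| \le L_u$ for each $u$ in $S$.
Its cost is $\max_v c(\phi(v),v)$. In the version \emph{with outliers}, the input
also has a positive integer $D$, and $\phi$ needs to be defined on only $D$
clients. Although these problems involve no failures, we show that a related kind of backup leads
to better algorithms for them.

Our rounding removes facilities from the fractional solution one at a time. It
uses the fact that the neighborhood of each client carries at least one unit of
opening. The opening of a removed facility is either completed to one unit, by
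taking opening from the neighborhood of a nearby client, or handed to the units
that have previously taken opening from that neighborhood. One of the two
options is always available. The difficulty is that a unit formed by a small
facility might later be handed the opening of a large one. This cannot be avoided
by removing facilities in decreasing order of capacity, because a large facility
may be needed to keep the instance connected.

This is where we use backups, which resemble those of Fernandes et al. When a small facility forms a
unit, a largest facility in the neighborhood becomes its backup. Since we cannot
afford to open both, the backup stays in the residual instance, with its capacity
reduced to that of the small facility. If the backup is not selected later, it is
opened in place of the small facility. If it is selected, then both are opened.
Postponing the choice between two facilities in this way comes from the tree
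rounding of An et al.~\cite{AnBCGMS15}. Our main combinatorial lemma shows that
some facility can always be removed, with a chain of at most two backups, without
obstructing the removal of the others.

\subsection{Results and organization}

The rounding algorithm is presented in Section~\ref{sec:rounding}. In
Section~\ref{sec:supplier}, we derive a $9$-approximation for the capacitated
$k$-supplier, and give an instance showing that the integrality gap is exactly
$9$. Outliers are considered in Section~\ref{sec:outliers}, and two-sided bounds
in Section~\ref{sec:twosided}. All algorithms are deterministic.
Table~\ref{tab:summary} lists the factors. For the capacitated $k$-center without
outliers, our factor $9$ matches that of~\cite{AnBCGMS15} and does not improve
it.

\begin{table}[h]
\renewcommand{\arraystretch}{1.1}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Problem} & \textbf{Outliers} & \textbf{Bounds} & \textbf{Previous} & \textbf{This paper}\\
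\hline
$k$-supplier             & no  & upper     & $11$~\cite{AnBCGMS15} & $9$\\
$k$-center, $k$-supplier & yes & upper     & $25$~\cite{CyganK14}  & $17$\\
$k$-supplier             & no  & two-sided & $13$~\cite{DingHHL17} & $9$\\
$k$-center, $k$-supplier & yes & two-sided & $25$~\cite{DingHHL17} & $17$\\
\hline
\end{tabular}
\caption{\label{tab:summary}Polynomial-time approximation factors for arbitrary
hard capacities.}
\end{table}

\section{Preliminaries}
\label{sec:prel}

Let $G$ be an unweighted bipartite graph with sides $\Cl$ and $\F$. We write
$d_G$ for the shortest-path distance in $G$, and $N(v)$ for the set of neighbors
of a vertex $v$. Two distinct clients are \emph{linked} if they have a common
neighbor. For a vector $y$ indexed by facilities, let $y(U) = \sum_{u \in U} y_u$.
For $U \subseteq \F$ and an integer $t \ge 0$, let
$U_{\ge t} = \{u \in U : L_u \ge t\}$.

\subsection{Reduction to unweighted graphs}

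We follow the bottleneck method~\cite{HochbaumS86}. For a number $\tau$, let
$G_{\le\tau}$ be the bipartite graph in which a facility $u$ is adjacent to a
client $v$ when $c(u,v) \le \tau$. A \emph{distance-$r$ solution} for a graph is a
solution in which every assigned client is within distance $r$ of its facility in
that graph. For $G_{\le\tau}$, such a solution costs at most $r\tau$.

The optimal value $\OPT$ is one of the distances between a facility and a client,
and $G_{\le\OPT}$ has a distance-$1$ solution. We can try these distances in
increasing order. Thus, for an $r$-approximation, it is enough to give a
polynomial-time algorithm that receives a bipartite graph $G$ and either finds a
distance-$r$ solution or correctly reports that there is no distance-$1$
solution.

\subsection{Layered transfers}

An et al.~\cite{AnBCGMS15} describe a rounding as a \emph{transfer} of fractional
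opening to nearby open facilities. We use a stronger form of their notion, in
which each capacity value is treated separately.

\begin{definition}\label{def:transfer}
Let $y \in [0,1]^\F$. A set $S \subseteq \F$ is a \emph{layered distance-$r$
transfer of $y$} if $|S| = y(\F)$ and, for every integer $t \ge 0$, there are
numbers $\gamma^t_{us} \ge 0$, for $u \in \F_{\ge t}$ and $s \in S_{\ge t}$, such
that
\begin{enumerate}
\item[(a)] $\sum_s \gamma^t_{us} = y_u$ for every $u$ in $\F_{\ge t}$;
\item[(b)] $\sum_u \gamma^t_{us} \le 1$ for every $s$ in $S_{\ge t}$; and
\item[(c)] $\gamma^t_{us} > 0$ only if $d_G(u,s) \le r$.
\end{enumerate}
\end{definition}

A \emph{fractional assignment} for $y$ consists of numbers $x_{uv} \ge 0$, one for
each edge between a facility $u$ and a client $v$, with $\sum_u x_{uv} \le 1$ for
every $v$, and $\sum_v x_{uv} \le L_u y_u$ for every $u$. Its \emph{value} is
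$\sum_{u,v} x_{uv}$.

\begin{lemma}\label{lem:assign}
Let $x$ be a fractional assignment for $y$, and let $S$ be a layered distance-$r$
transfer of $y$. In polynomial time, one can assign at least $\sum_{u,v} x_{uv}$
clients to facilities of $S$ within distance $r+1$, respecting the capacities.
\end{lemma}

\begin{proof}
Let $\Gamma_{us} = \sum_{t=1}^{\min\{L_u,L_s\}} \gamma^t_{us}$. Then
$\sum_s \Gamma_{us} = L_u y_u$ and $\sum_u \Gamma_{us} \le L_s$. Define
\[
x'_{sv} = \sum_{u \,:\, L_u y_u > 0} x_{uv}\, \frac{\Gamma_{us}}{L_u y_u}.
\]
We have $\sum_s x'_{sv} = \sum_u x_{uv}$ for every client $v$, and
$\sum_v x'_{sv} \le L_s$ for every $s$ in $S$. Also, $x'_{sv} > 0$ only if
$d_G(s,v) \le r+1$. Consider the network with a unit arc from the source to each
client, an arc from each client to each facility of $S$ within distance $r+1$, and
an arc of capacity $L_s$ from each $s$ in $S$ to the sink. Vector $x'$ gives a
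flow of value $\sum_{u,v} x_{uv}$ in this network, so an integral maximum flow
gives the assignment.
\end{proof}

\section{Rounding with backup facilities}
\label{sec:rounding}

In this section, $G$ is connected and has at least one client, and
$y \in [0,1]^\F$ is a rational vector such that
\begin{equation}\label{eq:hyp}
y(\F) \text{ is an integer, \quad and \quad} y(N(v)) \ge 1 \text{ for every client } v.
\end{equation}
We will find a layered distance-$8$ transfer of $y$. Fix an arbitrary client
$v_0$, called the \emph{root}.

\subsection{Slots and moves}

The algorithm first creates $y(\F)$ \emph{slots}. A slot is a placeholder for an
open facility, and the actual facilities are chosen only at the end. The state of
the algorithm consists of the following:
\begin{itemize}
\item a set $A$ of \emph{live} facilities, with $N(v_0) \subseteq A$;
\item for each $u$ in $A$, a \emph{residual capacity} $\ell_u$, a
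  \emph{threshold} $\theta_u$, and a \emph{free opening} $f_u \ge 0$;
\item a set $\B$ of slots. Each slot $b$ has a fixed client $p_b$, called its
  \emph{base}, and a fixed capacity $\lambda_b$. It \emph{holds} an amount
  $h_{bu} \ge 0$ of the opening of each $u$ in $A$.
\end{itemize}
Initially, $A = \F$ and $\B = \emptyset$, and $\ell_u = L_u$,
$\theta_u = \infty$, and $f_u = y_u$ for every $u$. Intuitively, a slot that holds
opening of $u$ is prepared to exchange it for opening of another facility,
provided that the residual capacity of the latter is at most $\theta_u$.

\begin{definition}
A client $v$ is \emph{$t$-safe} if $N(v) \subseteq A$ and $\theta_u \ge t$ for
every $u$ in $N(v)$. A \emph{route} for a live facility $u$ is a sequence of
$\ell_u$-safe clients that starts at $v_0$, in which consecutive clients are
linked, and whose last client is within distance $3$ of $u$.
\end{definition}

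Distances and links always refer to the original graph $G$. We maintain four
invariants:
\begin{description}
\item[(I1)] $f_u + \sum_b h_{bu} = y_u$ and $\ell_u \le \theta_u$, for every $u$ in $A$;
\item[(I2)] if $u \in A$ and $h_{bu} > 0$, then $u \in N(p_b)$ and $\theta_u \le \lambda_b$;
\item[(I3)] $|\B| + f(A) = y(\F)$; and
\item[(I4)] every facility in $A \setminus N(v_0)$ has a route.
\end{description}
They hold initially, the last one because $G$ is connected.

\begin{definition}\label{def:move}
A \emph{move} $(p; u_0, \dots, u_m)$, with $m \ge 0$, consists of a client $p$ and
distinct live facilities such that
\begin{enumerate}
\item[(a)] $u_0 \notin N(v_0)$, \ $d_G(u_0,p) = 3$, and $p$ is $\ell_{u_0}$-safe;
\item[(b)] $u_1, \dots, u_m \in N(p)$ and $\ell_{u_0} \le \ell_{u_1} \le \dots \le \ell_{u_m}$; and
\item[(c)] $\ell_u \le \ell_{u_m}$ for every $u$ in $N(p)$.
\end{enumerate}
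Facilities $u_1, \dots, u_m$ are the \emph{backups} of the move.
\end{definition}

To execute a move, let $\rho = f_{u_0}$, so that $0 \le \rho \le 1$. We remove
$u_0$ from $A$, and proceed according to the total amount
$\sum_b \sum_{u \in N(p)} h_{bu}$ held in $N(p)$.

\paragraph{Releasing.}
If this amount is at least $\rho$, we go through the values $h_{bu}$ with
$u \in N(p)$, and decrease each as much as possible until the total decrease is
$\rho$. Each decrease of $h_{bu}$ is added to $f_u$.

\paragraph{Creating a slot.}
Otherwise, $f(N(p)) > 1 - \rho$, by~\eqref{eq:hyp} and (I1). We perform three
steps.
\begin{enumerate}
\item Create a slot $b$ with $p_b = p$ and $\lambda_b = \ell_{u_m}$.
\item Take a total of $1-\rho$ from the values $f_u$ with $u \in N(p)$, and let
  $h_{bu}$ be the amount taken from $f_u$. We draw on $u_1, \dots, u_m$ first, in
  this order, and then on the rest of $N(p)$. We pass to the next facility only
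  when the current one has no free opening.
\item Replace $\theta_u$ by $\min\{\theta_u, \lambda_b\}$ for each $u$ in $N(p)$.
  Then, for $1 \le i \le m$, set both $\ell_{u_i}$ and $\theta_{u_i}$ to the value
  that $\ell_{u_{i-1}}$ had before the move.
\end{enumerate}

\begin{lemma}\label{lem:easy}
A move increases no residual capacity and no threshold, and preserves (I1), (I2),
and (I3).
\end{lemma}

\begin{proof}
When releasing, capacities and thresholds are unchanged, and $f(A)$ loses $\rho$
with $u_0$ and gains $\rho$ in $N(p)$. When a slot $b$ is created, $|\B|$ grows by
one and $f(A)$ decreases by $\rho + (1-\rho)$. In both cases, the equation in (I1)
is preserved.

It remains to examine Step~3. Before the move,
$\ell_{u_{i-1}} \le \ell_{u_i} \le \min\{\theta_{u_i}, \lambda_b\}$. So neither
value of a backup increases, and its new threshold is at most $\lambda_b$ and
equals its new residual capacity. Any other $u$ in $N(p)$ keeps its residual
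capacity, which is at most $\min\{\theta_u,\lambda_b\}$ by (I1) and
Definition~\ref{def:move}(c). Thus (I1) holds, and (I2) holds for $b$. For older
slots, (I2) holds because thresholds did not increase.
\end{proof}

\subsection{Choosing a move}

A move may destroy routes, since it removes a facility and lowers thresholds. The
next lemma shows that this can be avoided. We build a system of routes greedily,
starting with the largest facilities, and find a move that leaves the whole system
intact.

\begin{lemma}\label{lem:move}
If (I1)--(I4) hold and $A \ne N(v_0)$, then one can find in polynomial time a
move, with at most two backups, after which (I4) still holds.
\end{lemma}

\begin{proof}
We build a sequence $P$ of clients, initially empty. Scan the facilities of
$A \setminus N(v_0)$ in non-increasing order of residual capacity. If the current
facility $u$ is within distance $3$ of a client of $P$, do nothing. Otherwise,
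append to $P$ a shortest \emph{extension} for $u$. An extension is a nonempty
sequence of $\ell_u$-safe clients such that consecutive clients are linked, the
last client is within distance $3$ of $u$, and the first client is $v_0$, if $P$
is empty, or is linked to a client of $P$, if not.

An extension exists by (I4): take a route for $u$, and drop its first client if
$P$ is not empty. A shortest one is found by breadth-first search. By minimality,
it repeats no client, it contains no client of $P$, and only its last client is
within distance $3$ of $u$.

Call the appended sequences \emph{blocks}, and denote them by $P_1, \dots, P_n$.
Let $z_i$ be the facility for which $P_i$ was appended, let $e_i$ be the last
client of $P_i$, and let $t_i = \ell_{z_i}$. Then $t_1 \ge \dots \ge t_n$, and the
following properties hold.
\begin{description}
\item[(P1)] Each client of $P_i$ is $t_i$-safe, and each client of $P$ other than
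  $v_0$ is linked to an earlier one.
\item[(P2)] Each $u$ in $A \setminus N(v_0)$ is within distance $3$ of a client in
  a block $P_i$ with $t_i \ge \ell_u$.
\item[(P3)] If $|P_i| \ge 2$, then $e_i$ is not linked to any client of an
  earlier block.
\item[(P4)] If a client $v$ of $P$ is adjacent to $z_i$, then $v$ lies in a block
  after $P_i$, and each client of $P$ linked to $v$ lies in $P_i$ or in a later
  block.
\end{description}
The first two follow from the construction. If (P3) failed, then $e_i$ alone would
be a shorter extension. For~(P4), note that $e_i$ is the first client of $P$
within distance $3$ of $z_i$. Clients linked to $v$ are within distance $3$ of
$z_i$, so none of them precedes $e_i$. Moreover, $v \ne v_0$, since
$z_i \notin N(v_0)$. By (P1), one of the clients linked to $v$ precedes $v$, and
hence $v$ comes after $e_i$. In particular, (P4) implies that $d_G(z_i,e_i) = 3$.

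Say that an index $i$ is \emph{good} if
\begin{enumerate}
\item[(i)] $e_i$ is not linked to any client of an earlier block; or
\item[(ii)] for some $j < i$, client $e_i$ is the first client of $P$ adjacent to $z_j$.
\end{enumerate}
Index $1$ is good. Let $i$ be the largest good index. We claim that $z_i$ has no
neighbor in $P$. Otherwise, by~(P4), its first neighbor lies in a block $P_{i'}$
with $i' > i$. If $|P_{i'}| \ge 2$, then $i'$ satisfies (i), by (P3). If
$|P_{i'}| = 1$, then $i'$ satisfies (ii). Either case contradicts the choice of
$i$.

We now define the move. Let $p = e_i$. If (i) holds, start with the sequence
$(z_i)$. Otherwise, start with the sequence $(z_i, z_j)$, for $j$ as in (ii). Let
$w$ be a facility of largest residual capacity in $N(p)$, and append $w$ to the
sequence if $\ell_w$ exceeds the residual capacity of its last element. Since $p$
is $t_i$-safe, $d_G(z_i,p) = 3$, and $t_i \le t_j$ in the second case, this is a
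move.

We show that, after the move, each client $v$ of each block $P_g$ is still
$t_g$-safe. By the claim, all neighbors of $v$ remain live. Thresholds change only
in $N(p)$, so consider a facility $u$ in $N(v) \cap N(p)$ whose threshold
decreases. Then $v$ is equal or linked to $p$.
\begin{itemize}
\item If (i) holds, then $g \ge i$. The new threshold of $u$ is at least $t_i$,
  and $t_i \ge t_g$.
\item If (i) does not hold and $u = z_j$, then $g \ge i$, because $p$ is the first
  client of $P$ adjacent to $z_j$. The new threshold of $u$ is $t_i$, and again
  $t_i \ge t_g$.
\item If (i) does not hold and $u \ne z_j$, then $g \ge j$, by (P4) applied to $p$
  and $z_j$. The new threshold of $u$ is either $t_j$, if $u$ is the second
  backup, or the capacity of the new slot, which is at least $t_j$. In both cases,
  it is at least $t_g$.
\end{itemize}

Thus (P1) holds after the move, for the same numbers $t_1, \dots, t_n$. So does
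(P2), because residual capacities do not increase. For a remaining facility $u$ in
$A \setminus N(v_0)$, take the client given by (P2), and follow links to earlier
clients until reaching $v_0$. All these clients are $\ell_u$-safe, and in reverse
order they form a route for $u$.
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg:round} executes moves until only the neighbors of the root are
live. It then creates the remaining slots at the root, and chooses the open
facilities in a backward pass.

\begin{algorithm}[H]
\caption{rounding with backup facilities.}
\label{alg:round}
\SetKwInOut{Input}{Input}
\SetAlgoNoLine
\DontPrintSemicolon
\Input{connected bipartite graph $G$, capacities $L$, and $y \in [0,1]^\F$ satisfying~\eqref{eq:hyp}}
\BlankLine
choose a root $v_0$ and initialize the state\;
\While{$A \ne N(v_0)$}{execute the move given by Lemma~\ref{lem:move}\;}
$S \gets$ a set of $f(A)$ facilities of $A$ with largest residual capacities\label{lin:final}\;
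\lForEach{$u \in S$}{create a \emph{final} slot with base $v_0$ and capacity $\ell_u$}
\ForEach{move $(p; u_0,\dots,u_m)$ that created a slot, from last to first}{
  add to $S$ the facility $u_j$ of largest index $j$ that is not in $S$\label{lin:open}\;
}
\Return $S$\;
\end{algorithm}

In Line~\ref{lin:final}, the value $f(A)$ is an integer by (I3), and it is at most
$|A|$ because $f_u \le y_u \le 1$. In Line~\ref{lin:open}, all facilities already
in $S$ were live after the move, so $u_0 \notin S$ and the index $j$ exists. One
facility is opened for each slot, and therefore $|S| = y(\F)$ at the end.

The analysis has two parts. We first send the fractional opening to slots, and
then match slots to open facilities. For both parts, fix an integer $t \ge 0$, and
call a slot \emph{large} if its capacity is at least $t$.

\begin{lemma}\label{lem:charge}
The openings $y_u$, for $u$ in $\F_{\ge t}$, can be fractionally charged to the
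large slots so that each slot is charged at most $1$, and $u$ is charged to $b$
only if $d_G(u,p_b) \le 5$.
\end{lemma}

\begin{proof}
Call a facility $u$ \emph{pending} if it is live and $\ell_u \ge t$. The pending
facilities are initially those of $\F_{\ge t}$, and no facility becomes pending
later. We charge all of $y_u$ during the move in which $u$ ceases to be pending,
or after the last move if there is no such move. The \emph{reserve} of a large
slot $b$ is
\[
R_b = \sum_{u \in A \,:\, \theta_u \ge t} h_{bu}.
\]
We maintain that the total charge of $b$ plus $R_b$ is at most $1$. Notice that
$R_b$ never increases after the move that creates $b$.

Suppose that $u$ ceases to be pending in a move, and write
$y_u = f_u + \sum_b h_{bu}$, with the values before the move. We charge each
positive $h_{bu}$ to $b$. By (I1) and (I2), we had
$\lambda_b \ge \theta_u \ge \ell_u \ge t$ and $d_G(u,p_b) = 1$. So $b$ is large,
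and $h_{bu}$ was part of $R_b$. After the move, either $u$ is not live or
$\theta_u = \ell_u < t$. Hence $h_{bu}$ leaves the reserve, which pays for the
charge. It remains to charge $f_u$. Let $(p; u_0,\dots,u_m)$ be the move.

If the move releases, then $u = u_0$, and $p$ is $t$-safe. Whenever the move
decreases some $h_{bw}$ by $\delta > 0$, we charge $\delta$ to $b$. These charges
add up to $f_u$. Since $w \in N(p)$, we have $\lambda_b \ge \theta_w \ge t$, so
$b$ is large and its reserve decreases by $\delta$. Also,
$d_G(u,p_b) \le d_G(u,p) + d_G(p,w) + d_G(w,p_b) = 5$.

Now suppose that the move creates a slot $b$. Then $u = u_i$, where $i$ is the
least index with $\ell_{u_i} \ge t$ before the move. Indeed, the earlier
facilities of the sequence were not pending, and the later ones remain pending. In
particular, $u$ is the only facility charged in this move, and $b$ is large. We
charge $f_u$ to $b$, noting that $d_G(u,p) \le 3$. There are three cases.
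\begin{itemize}
\item If $i = 0$, then the charge is $\rho$, and $R_b \le 1-\rho$.
\item If $i \ge 1$ and $b$ takes all of $f_u$, then $R_b \le 1 - \rho - f_u$,
  because the new threshold of $u$ is less than $t$.
\item If $i \ge 1$ and $b$ does not take all of $f_u$, then $b$ holds opening only
  of $u_1, \dots, u_i$. Their new thresholds are all less than $t$. So $R_b = 0$,
  and the charge is $f_u \le 1$.
\end{itemize}
In each case, the charge of $b$ plus $R_b$ is at most $1$.

After the last move, let $Q \subseteq N(v_0)$ be the set of pending facilities.
Their held openings are part of the reserves, and are charged to the slots that
hold them, as before. Their free openings add up to at most $\min\{f(A), |Q|\}$.
By Line~\ref{lin:final}, this is exactly the number of large final slots, so we
can spread the free openings over these slots, whose base is adjacent to all of
$Q$.
\end{proof}

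\begin{lemma}\label{lem:match}
There is an injection $\sigma$ from the large slots to $S_{\ge t}$ with
$d_G(p_b, \sigma(b)) \le 3$ for every large slot $b$.
\end{lemma}

\begin{proof}
Consider any of the successive states of the while loop. Let $S'$ be the set of
facilities that are added to $S$ for slots created after this state, including
the final slots. All of them are live in this state. We prove, by backward
induction, that the large slots created after this state can be injectively mapped
to $\{s \in S' : \ell_s \ge t\}$, each within distance $3$ of its base. Here,
$\ell$ denotes the residual capacities in this state. For the initial state, this
is the statement of the lemma.

After the last move, we map each large final slot to the facility for which it was
created. Now take a move $(p; u_0,\dots,u_m)$, and let $S'$ and $\sigma$ be the set
and the injection for the state after it. Let $\ell$ and $\ell'$ be the residual
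capacities before and after the move. As $\ell_s \ge \ell'_s$ for each $s$ in $S'$,
the injection remains valid before the move. We only need to extend it if the move
creates a large slot $b$, that is, a slot with $\lambda_b = \ell_{u_m} \ge t$.

Let $u_j$ be the facility added for this move in Line~\ref{lin:open}. If
$\ell_{u_j} \ge t$, set $\sigma(b) = u_j$, which is unused because
$u_j \notin S'$. Otherwise, there is an index $i > j$ with
$\ell_{u_{i-1}} < t \le \ell_{u_i}$. By the choice of $j$, we have $u_i \in S'$.
But $\ell'_{u_i} = \ell_{u_{i-1}} < t$, so $u_i$ is not in the image of $\sigma$,
and we set $\sigma(b) = u_i$. In both cases, $d_G(p,\sigma(b)) \le 3$.
\end{proof}

\begin{theorem}\label{thm:round}
Let $G$ be a connected bipartite graph with at least one client, and let
$y \in [0,1]^\F$ be a rational vector satisfying~\eqref{eq:hyp}.
Algorithm~\ref{alg:round} finds a layered distance-$8$ transfer of $y$ in
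polynomial time.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:easy} and~\ref{lem:move}, the invariants hold throughout. Each
move removes a facility, so there are at most $|\F|$ moves. All openings lie in
$[0,1]$ and are multiples of $1/q$, where $q$ is the least common denominator of
the entries of $y$. Thus the algorithm is polynomial.

We have seen that $|S| = y(\F)$. For each $t \ge 0$, let $\gamma^t_{u\sigma(b)}$
be the amount of $y_u$ charged to $b$, with the charges of Lemma~\ref{lem:charge}
and the injection of Lemma~\ref{lem:match}, and let all other values be zero. The
conditions of Definition~\ref{def:transfer} hold with $r = 5 + 3$.
\end{proof}

\section{Capacitated $k$-supplier}
\label{sec:supplier}

The standard relaxation~\cite{AnBCGMS15,CyganHK12}, denoted by $\LP_k(G)$, has a
variable $y_u$ for each facility and a variable $x_{uv}$ for each edge:
\[
\begin{array}{r@{\;}l@{\qquad}l}
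\sum_{u \in \F} y_u      & = k          & \\
\sum_{u \in N(v)} x_{uv} & = 1          & \forall\; v \in \Cl\\
\sum_{v \in N(u)} x_{uv} & \le L_u y_u  & \forall\; u \in \F\\
0 \le x_{uv}             & \le y_u      & \forall\; u \in \F,\ v \in N(u)\\
0 \le y_u                & \le 1        & \forall\; u \in \F.
\end{array}
\]
As in~\cite{CyganHK12}, it is applied to each connected component separately. For
each component $H$ of $G$ that has a client, let $k_H$ be the least integer for
which $\LP_{k_H}(H)$ is feasible. We say that $G$ \emph{passes the test} if all
these integers exist and $\sum_H k_H \le k$.

\begin{theorem}\label{thm:supplier}
There is a $9$-approximation for the capacitated $k$-supplier with arbitrary hard
capacities.
\end{theorem}

\begin{proof}
A distance-$1$ solution serves each client inside its component, so none exists if
$G$ fails the test. Suppose that $G$ passes the test, and let $(x,y)$ be a solution
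of $\LP_{k_H}(H)$. For each client $v$ of $H$, we have
$y(N(v)) \ge \sum_u x_{uv} = 1$. By Theorem~\ref{thm:round}, we find a layered
distance-$8$ transfer of $y$, which has $k_H$ facilities. By
Lemma~\ref{lem:assign}, all clients of $H$ can be assigned to them within distance
$9$. The union over all components is a distance-$9$ solution for $G$.
\end{proof}

\paragraph{Integrality gap.}
Let $\tau^*$ be the least $\tau$ for which $G_{\le\tau}$ passes the test. The
integrality gap after preprocessing is the supremum of $\OPT/\tau^*$ over all
feasible instances with $\tau^* > 0$. The lower bound below is a variation on the
example of Cygan et al.~\cite{CyganHK12} for the $k$-center.

\begin{theorem}\label{thm:gap}
For the capacitated $k$-supplier, the integrality gap after preprocessing is
exactly $9$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:supplier} shows that $\OPT \le 9\tau^*$. For the
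converse, we build a connected bipartite graph, use its shortest-path metric, and
set $k = 5$. There is a facility $o$ of capacity $3$ and, for $i = 1,2,3$, there
are
\begin{itemize}
\item a facility $a_i$ of capacity $1$, and two facilities $g_i$ and $g'_i$ of capacity $24$;
\item a client $v_i$ adjacent to $o$ and $a_i$, and a client $w_i$ adjacent to $a_i$, $g_i$, and $g'_i$;
\item a set $W_i$ of $31$ further clients, each adjacent to $g_i$ and $g'_i$.
\end{itemize}
Let $y_o = 1$, $y_{a_i} = 0$, and $y_{g_i} = y_{g'_i} = 2/3$, for a total of $5$.
Assign each $v_i$ to $o$, and split each client of $W_i \cup \{w_i\}$ equally
between $g_i$ and $g'_i$. Each of these facilities has load $16 = 24 \cdot 2/3$.
Hence $\LP_5(G_{\le 1})$ is feasible, and $\tau^* = 1$.

In any set of at most five facilities, there is an index $i$ for which at most one
of $g_i$ and $g'_i$ is present. For $j \ne i$, facilities $g_j$ and $g'_j$ are at
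distance $9$ from the clients of $W_i$. Thus the open capacity at distance less
than $9$ from $W_i$ is at most $24 + 3 + 3 = 30 < |W_i|$, and $\OPT \ge 9$.
\end{proof}

\section{Capacitated $k$-supplier with outliers}
\label{sec:outliers}

With outliers, the neighborhood of a client may carry less than one unit of
opening, so~\eqref{eq:hyp} may fail. We restore it in an auxiliary graph, after
discarding the facilities that are too small to be useful.

Replace each $L_u$ by $\min\{L_u, |N(u)|\}$. This preserves the distance-$1$
solutions, and creates no new solution. Order the facilities as
$w_1, \dots, w_n$, by non-increasing capacity. Let $G_j$ be the subgraph of $G$
induced by $\Cl \cup \{w_1,\dots,w_j\}$. For a facility $u$ of $G_j$, let $M_j(u)$
be the set of facilities within distance $2$ of $u$ in $G_j$, including $u$.

The next lemma uses the exchange argument of Cygan and Kociumaka~\cite{CyganK14}.
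They apply it to a sparse set of facilities, called a skeleton, while we apply it
to a whole prefix of the order.

\begin{lemma}\label{lem:prefix}
If $G$ has a distance-$1$ solution, then, for some $j$, graph $G_j$ has a
distance-$1$ solution that opens a facility of $M_j(w_i)$ for every $i \le j$.
\end{lemma}

\begin{proof}
Take a distance-$1$ solution that minimizes the sum of the indices of the open
facilities, and let $j$ be the largest of these indices. Suppose that no facility
of $M_j(w_i)$ is open, for some $i \le j$. Then $i < j$, and no client of $N(w_i)$
is served. Facility $w_j$ serves at most $L_{w_j} \le L_{w_i} \le |N(w_i)|$
clients. So we can close $w_j$, open $w_i$, and let it serve equally many clients
of $N(w_i)$. This decreases the sum of the indices, a contradiction.
\end{proof}

Let $H$ be a component of $G_j$ with a nonempty set $\F_H$ of facilities. For an
integer $\kappa$, let $\LPO_\kappa(H)$ be the linear program that maximizes the
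value of a fractional assignment $x$ for a vector $y \in [0,1]^{\F_H}$, subject to
\[
y(\F_H) = \kappa \qquad \text{and} \qquad y(M_j(u)) \ge 1 \quad \forall\; u \in \F_H.
\]

\begin{theorem}\label{thm:outliers}
There is a $17$-approximation for the capacitated $k$-supplier with outliers and
arbitrary hard capacities.
\end{theorem}

\begin{proof}
For each $j$, solve $\LPO_\kappa(H)$ for every component $H$ of $G_j$ that has a
facility and every $\kappa \le |\F_H|$. By dynamic programming over the
components, decide whether there are integers $\kappa_H$, with sum at most $k$,
such that the programs $\LPO_{\kappa_H}(H)$ are feasible and their optimal values
add up to at least $D$. If this fails for every $j$, then there is no
distance-$1$ solution, by Lemma~\ref{lem:prefix}.

Otherwise, fix such $j$ and such integers, and let $(x,y)$ be an optimal solution
of $\LPO_{\kappa_H}(H)$. Define a bipartite graph $H'$ whose facilities are those
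of $H$, and that has, for each $u$ in $\F_H$, one client with neighborhood
$M_j(u)$. Facilities that share a client in $H$ also share one in $H'$, so $H'$ is
connected. Moreover, $y$ satisfies~\eqref{eq:hyp} in $H'$. By
Theorem~\ref{thm:round}, we find a layered distance-$8$ transfer $S_H$ of $y$ in
$H'$.

Two facilities at distance $2$ in $H'$ belong to a common set $M_j(u)$, and so are
within distance $4$ in $H$. Therefore, $S_H$ is a layered distance-$16$ transfer of
$y$ in $H$. Applying Lemma~\ref{lem:assign} to each component, we serve at least
$D$ clients within distance $17$, using $\sum_H \kappa_H \le k$ facilities.
\end{proof}

Placing one client and one facility at each point, we obtain the following.

\begin{corollary}
There is a $17$-approximation for the capacitated $k$-center with outliers and
arbitrary hard capacities.
\end{corollary}

\section{Two-sided bounds}
\label{sec:twosided}

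In the variant of Ding et al.~\cite{DingHHL17}, the input also has a positive
integer $\beta$. A solution opens exactly $k$ facilities, and each open facility
$u$ serves between $\beta$ and $L_u$ clients. Facilities with
$\min\{L_u,|N(u)|\} < \beta$ are not used by any distance-$1$ solution, and we
delete them from $G$. The rounding needs no change, because the lower bounds are
handled by the layer $t = 0$ of the transfer.

\begin{lemma}\label{lem:lower}
In Lemma~\ref{lem:assign}, suppose that $L_u \ge \beta$ and
$\sum_v x_{uv} \ge \beta y_u$ for every facility $u$. Then the assignment can be
chosen so that each facility of $S$ serves at least $\beta$ clients.
\end{lemma}

\begin{proof}
As $\F_{\ge 0} = \F$ and $|S| = y(\F)$, we have $\sum_u \gamma^0_{us} = 1$ for
every $s$ in $S$. Define
$x''_{sv} = \sum_{u : y_u > 0} x_{uv}\gamma^0_{us}/y_u$. Then
$\sum_s x''_{sv} \le 1$ for every client $v$, and $\sum_v x''_{sv} \ge \beta$ for
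every $s$ in $S$. Also, $x''_{sv} > 0$ only if $d_G(s,v) \le r+1$. By flow
integrality, the network in the proof of Lemma~\ref{lem:assign} has an integral
flow that sends exactly $\beta$ units through each facility of $S$. Augment it to a
maximum flow along simple paths. These paths never decrease the flow on an arc
entering the sink, so the lower bounds are preserved.
\end{proof}

\begin{theorem}
The $k$-supplier with a uniform lower bound and arbitrary hard capacities has a
$9$-approximation. With outliers, it has a $17$-approximation.
\end{theorem}

\begin{proof}
Add the constraints $\sum_v x_{uv} \ge \beta y_u$ to both linear programs. Without
outliers, compute, for each component $H$, all integers $\kappa$ for which
$\LP_\kappa(H)$ is feasible. Then use dynamic programming to select one for each
component, with sum exactly $k$. If this is impossible, then there is no
distance-$1$ solution.

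With outliers, Lemma~\ref{lem:prefix} remains valid, because its exchange preserves
the number of open facilities and their loads. In the dynamic program of
Theorem~\ref{thm:outliers}, we require the sum to be exactly $k$. In both cases, we
round each component as before, and use Lemma~\ref{lem:lower} in place of
Lemma~\ref{lem:assign}.
\end{proof}

\end{document}
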